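\documentclass{amsart}
\usepackage{amsrefs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Best constants in Stein's martingale inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For every filtration, the map $(f_n)\mapsto(E(f_n\mid\mathcal F_n))$ has norm at most $(p/q)^{1/q}(p'/q')^{1/q'}$ on $L^p(\ell^q)$, and for the dyadic filtration this is its exact norm. In particular, the best constant in the inequality proved by E. M. Stein in 1970 is $p/(2\sqrt{p-1})$. The best weak-type constant is also found for all indices. It equals $1$ when $p\le q$. The same formula for the norm holds for the adapted projection on Wiener space and gives the optimal $\ell^q$-bound for symmetric Markov semigroups.
\end{abstract}

\maketitle

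Let $\mathcal F_0\subseteq\mathcal F_1\subseteq\cdots$ be $\sigma$-fields in a probability space, with conditional expectations $E_0,E_1,\dots$. The Stein projection sends a sequence of random variables $(f_n)$ to $(E_nf_n)$. We measure the two sequences by
\[
F=\Big(\sum_n|f_n|^q\Big)^{1/q}\quad\mbox{and}\quad G=\Big(\sum_n|E_nf_n|^q\Big)^{1/q},
\]
using suprema when $q=\infty$. Stein's inequality says that $\|G\|_p\le C\|F\|_p$ for $1<p<\infty$, with $C$ independent of the filtration. It was proved for $q=2$ in \cite{St}*{Chapter IV}, as a tool for Littlewood-Paley theory, and it holds for $1\le q\le\infty$; see \cite{AM}.

The best constant is classical in three cases. It is $1$ when $q=p$. When $q=\infty$ it is $p'$, by Doob's maximal inequality, and when $q=1$ it is $p$, by duality. (A prime always denotes the conjugate index.) Interpolation, which was Stein's method, gives the upper bound $(p/q)^{1/q}$ for $q<p$ and $(p'/q')^{1/q'}$ for $q>p$. For $q=2$ the resulting order of growth, $\sqrt p$, is known to be correct. See Junge and Xu \cite{JX}, where it is compared with the noncommutative order. To our knowledge, the best constant has not been found in any other case. In Theorems \ref{strong} and \ref{strongsharp} we show that for $1<p<\infty$ and $1\le q\le\infty$ it is the product of the two interpolation bounds,
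\[
C_{p,q}=\Big(\frac pq\Big)^{1/q}\Big(\frac{p'}{q'}\Big)^{1/q'}.
\]
Here $0^0=1$. Outside the three classical cases one of the factors is less than $1$, so the interpolation bound is never sharp there. In Stein's case, $C_{p,2}=p/(2\sqrt{p-1})$. For example, $C_{4,2}=2/\sqrt3$, while interpolation gives $\sqrt2$.

When $p=1<q$ Stein's inequality fails, but a weak-type estimate survives. For $q=2$ this is true even for noncommutative martingales; see \cite{Ra}. In Theorems \ref{weak} and \ref{weaksharp} we show that for $1\le p<\infty$ the best constant in $\sup_{\lambda>0}\lambda\,\mathbb P(G\ge\lambda)^{1/p}\le K\|F\|_p$ is
\[
K_{p,q}=\begin{cases}1,&p\le q\le\infty;\cr
\Big(1+\frac{p-q}q\big(1-\frac1q\big)^{p(q-1)/(p-q)}\Big)^{1/q-1/p},&1\le q<p.\end{cases}
\]

The closest earlier sharp results that we know concern predictable projections, that is, the special case in which each $f_n$ is $\mathcal F_{n+1}$-measurable. For these, Os\c{e}kowski found the weak-type constants when $q=1$, see \cite{O10}, and the strong-type constant $2^{1/q'}$ when $p=1$, see \cite{O15}.

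Our method comes from Sinnamon's computation \cite{Si} of the norm of the Ces\`aro operator minus identity, which extends an argument of Jameson \cite{J}. There, an inequality in one real variable bounds the difference of the two sides, term by term, by a multiple of $(p-1)y_n^p-py_n^{p-1}x_n$, where $y_n$ is the Ces\`aro mean of $(x_n)$. Telescoping shows that the sum of these terms is not positive. We use the same expression in the same way, but we apply it to a weight instead of to the functions $f_n$, and the place of the Ces\`aro mean is taken by an enlarged maximal function of the weight. The passage from weighted to vector-valued inequalities is that of Fefferman and Stein \cite{FS}.

Since $|E_nf_n|\le E_n|f_n|$, we may take each $f_n$ to be non-negative. For the same reason, the results hold for functions with values in any Banach space.

In proving upper bounds we may also work on a finite probability space. Indeed, by monotone convergence it is enough to consider finitely many $f_n\in L^p$. Let $\mathcal G_n^k\subseteq\mathcal F_n$ be generated by the sets $\{E_if_i>j2^{-k}\}$ with $i\le n$ and $0\le j\le4^k$. Let $\mathcal G^k$ be generated by all the $\mathcal G_n^k$ and the sets $\{f_i>j2^{-k}\}$ with $0\le j\le 4^k$. These $\sigma$-fields are finite. By martingale convergence, $f_n^k=E(f_n\mid\mathcal G^k)\to f_n$ and
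\[
E(f_n^k\mid\mathcal G_n^k)=E(E_nf_n\mid\mathcal G_n^k)\to E_nf_n
\]
in $L^p$ as $k\to\infty$, so both strong-type and weak-type bounds pass to the limit. Finally, we may add a $\sigma$-field at each end of the filtration, paired with a zero function. Thus we may assume that
\begin{equation}\label{finite}
\Omega\mbox{ is finite,}\quad\mathcal F_0=\{\emptyset,\Omega\},\quad\mathcal F_N=2^\Omega,\quad 0\le n\le N,
\end{equation}
and that every point has positive mass.

\begin{definition}\label{UV} Let $a>0$ and $r>1$. For $x\ge0$ and $m>0$ set
\[
U(x,m)=(1+a)m^{-a}-am^{-a-1}x\quad\mbox{and}\quad V(x,m)=(r-1)m^r-rm^{r-1}x.
\]
\end{definition}

Both functions are affine in $x$, and
\begin{equation}\label{deriv}
\frac{\partial U}{\partial m}=-a(a+1)m^{-a-2}(m-x),\qquad\frac{\partial V}{\partial m}=r(r-1)m^{r-2}(m-x).
\end{equation}
The function $U(\cdot,m)$ is the tangent at $m$ to the convex function $x^{-a}$. Hence
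\begin{equation}\label{tangent}
x^aU(x,m)\le1\quad\mbox{and}\quad U(x,m)\le U(x,\max(x,m)).
\end{equation}
If $x\le m$, then $m^{-a}\le U(x,m)\le(1+a)m^{-a}$. The next lemma is the pointwise inequality that produces the constant.

\begin{lemma}\label{pointwise} Let $c=\frac1{r-1}+\frac a{r+a}$. If $m>0$ and $0\le x\le m$, then
\[
\Big(1+\frac ar\Big)^{r/a}U(x,m)^{-r/a}-(r'x)^r\le cV(x,m).
\]
\end{lemma}
\begin{proof} For $\varepsilon\ne0$ define $\psi_\varepsilon(u)=(1+\varepsilon u)^{1+1/\varepsilon}-\varepsilon u$ on the interval where $u\le1$ and $1+\varepsilon u>0$. Then $\psi_\varepsilon(0)=1$ and
\[
\frac d{du}\big(e^{-u}\psi_\varepsilon(u)\big)=\varepsilon e^{-u}(1-u)\big((1+\varepsilon u)^{1/\varepsilon}-1\big).
\]
The last factor has the sign of $u$. So $e^{-u}\psi_\varepsilon(u)$ takes its minimum at $u=0$ if $\varepsilon>0$ and takes its maximum there if $\varepsilon<0$. With $\delta=-a/(r+a)$ and $\varepsilon=1/(r-1)$ we get $\psi_\delta(u)\le e^u\le\psi_\varepsilon(u)$ wherever both functions are defined. That is,
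\[
(1+\delta u)^{-r/a}-(1+\varepsilon u)^r\le-cu.
\]
If $x>0$, let $t=x/m$ and $u=1-r+rt$. Then $u\le1$,
\[
1+\delta u=\frac{1+a-at}{1+a/r}>0\quad\mbox{and}\quad1+\varepsilon u=r't>0.
\]
Since $U(x,m)=m^{-a}(1+a-at)$ and $V(x,m)=-m^ru$, multiplication by $m^r$ gives the result. The case $x=0$ follows by continuity.
\end{proof}

Suppose $(x_n)$ is a positive martingale and $m_n=\max_{k\le n}x_k$. Then $V(x_n,m_n)$ is a supermartingale, which is the basis of Burkholder's proof of Doob's inequality in \cite{Bu}. For martingales with continuous paths, the analogue of $U(x_n,m_n)$ is one of the martingales of Az\'ema and Yor \cite{AY}. Their extremal properties, in problems where a martingale must stay on one side of a given process, are studied in \cite{CEO}. In the presence of jumps, $U(x_n,m_n)$ is only a submartingale, and this is the wrong direction for our purpose. We therefore enlarge $m_n$ just enough to restore the martingale property, and check that $V$ still telescopes.

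\begin{lemma}\label{telescope} Assume (\ref{finite}). Let $x\ge0$ be a random variable and let $m_0$ be a positive constant with $m_0\ge Ex$. There is a random variable $m$, satisfying $\max(x,m_0)\le m\le\max(\|x\|_\infty,m_0)$, such that
\begin{enumerate}
\item[(i)] $(E_nx)^aE_nU(x,m)\le1$ for $0\le n\le N$;
\item[(ii)] $EU(x,m)=U(Ex,m_0)$;
\item[(iii)] $EV(x,m)\le V(Ex,m_0)$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $x_n=E_nx$ and $M=\max(\|x\|_\infty,m_0)$. We construct $m_0\le m_1\le\dots\le m_N$ so that $m_n$ is $\mathcal F_n$-measurable and $x_n\le m_n\le M$. Suppose $m_{n-1}$ has been found and restrict attention to one atom of $\mathcal F_{n-1}$, on which $x_{n-1}$ and $m_{n-1}$ are constant. The function
\[
h(\mu)=E_{n-1}U(x_n,\max(x_n,\mu))
\]
is continuous on $[m_{n-1},M]$. Because $U$ is affine in its first variable, (\ref{tangent}) gives $h(m_{n-1})\ge U(x_{n-1},m_{n-1})$, and (\ref{deriv}) gives $h(M)=U(x_{n-1},M)\le U(x_{n-1},m_{n-1})$. So there is a $\mu\in[m_{n-1},M]$ for which $m_n=\max(x_n,\mu)$ satisfies
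\begin{equation}\label{mart}
E_{n-1}U(x_n,m_n)=U(x_{n-1},m_{n-1}).
\end{equation}
This defines $m_n$ on each atom.

On the same atom, let $L=V+\frac{r(r-1)}{a(a+1)}\mu^{r+a}U$. By (\ref{deriv}),
\[
\frac{\partial L}{\partial z}(y,z)=r(r-1)z^{-a-2}(z-y)(z^{r+a}-\mu^{r+a}),
\]
so $L(y,z)$ is non-increasing in $z$ when $z$ lies between $y$ and $\mu$. Either $m_n=\mu$ or $m_n=x_n>\mu$, and in both cases $L(x_n,m_n)\le L(x_n,\mu)$. Since $L$ is affine in its first variable and $x_{n-1}\le m_{n-1}\le\mu$,
\[
E_{n-1}L(x_n,m_n)\le L(x_{n-1},\mu)\le L(x_{n-1},m_{n-1}).
\]
The terms involving $U$ cancel, by (\ref{mart}), leaving $E_{n-1}V(x_n,m_n)\le V(x_{n-1},m_{n-1})$.

Take $m=m_N$. Then
\[
EV(x,m)-V(Ex,m_0)=\sum_{n=1}^NE\big(V(x_n,m_n)-V(x_{n-1},m_{n-1})\big)\le0,
\]
which is (iii). From (\ref{mart}) we have $E_nU(x,m)=U(x_n,m_n)$. This gives (i), by (\ref{tangent}), and the case $n=0$ is (ii).
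\end{proof}

Property (i) is a two-weight Muckenhoupt condition. It enters through the following standard estimate.

\begin{lemma}\label{weighted} Assume (\ref{finite}) and let $1<q<\infty$. Suppose $w,\sigma\ge0$ satisfy $(E_nw)(E_n\sigma)^{q-1}\le1$ for all $n$, and $F=0$ wherever $\sigma=0$. Then
\[
E(G^qw)\le E(F^q\sigma^{1-q}),
\]
where $F^q\sigma^{1-q}$ is taken to be zero when $\sigma=0$.
\end{lemma}
\begin{proof} The conditional H\"older inequality gives $(E_nf_n)^q\le E_n(f_n^q\sigma^{1-q})(E_n\sigma)^{q-1}$. So $E((E_nf_n)^qw)=E((E_nf_n)^qE_nw)\le E(f_n^q\sigma^{1-q})$. Sum over $n$.
\end{proof}

These three lemmas give the upper bound.

\begin{theorem}\label{strong} Let $1<p<\infty$ and $1\le q\le\infty$. For every filtration and every sequence $(f_n)$ in $L^p$,
\[
\|G\|_p\le C_{p,q}\|F\|_p.
\]
\end{theorem}
\begin{proof} Assume (\ref{finite}) and that $G$ is not identically zero. First suppose $1<q<p$. Let $a=1/(q-1)$ and $r=p/(p-q)$, so that
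\[
r'=\frac pq\quad\mbox{and}\quad1+\frac ar=\frac{q'}{p'}.
\]
Let $w=G^{p-q}$, apply Lemma \ref{telescope} with $x=w$ and $m_0=Ew$, and set $\sigma=U(w,m)>0$ and $v=\sigma^{1-q}=\sigma^{-1/a}$. By Lemma \ref{pointwise} and (iii),
\[
\Big(1+\frac ar\Big)^{r/a}Ev^r-(r')^rEw^r\le cEV(w,m)\le cV(m_0,m_0)=-cm_0^r\le0.
\]
Therefore $\|v\|_r\le r'(1+a/r)^{-1/a}\|w\|_r=C_{p,q}^q\|G\|_p^{p-q}$. Raising (i) to the power $q-1$ shows that Lemma \ref{weighted} applies. With H\"older's inequality it gives
\[
\|G\|_p^p=E(G^qw)\le E(F^qv)\le\|F\|_p^q\|v\|_r\le C_{p,q}^q\|F\|_p^q\|G\|_p^{p-q},
\]
and the result follows in this case.

The adjoint of the Stein projection on $L^p(\ell^q)$ is the Stein projection on $L^{p'}(\ell^{q'})$, and $C_{p,q}=C_{p',q'}$. This settles the case $p<q<\infty$. The case $q=p$ is Jensen's inequality. Under (\ref{finite}), $F$, $G$ and $C_{p,q}$ depend continuously on $q\in[1,\infty]$, so the cases $q=1$ and $q=\infty$ follow as well.
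\end{proof}

All of our examples are built on one model. Fix $\theta\in(0,1)$ and let $\xi_1,\xi_2,\dots$ be independent, each equal to $1$ with probability $\theta$ and to $0$ otherwise. Let $\mathcal F_n$ be generated by $\xi_1,\dots,\xi_n$ and let $\nu$ be the number of ones before the first zero. Then $\mathbb P(\nu=k)=(1-\theta)\theta^k$. The event $A_n=\{\nu\ge n\}$ is an atom of $\mathcal F_n$, and given $A_n$ the variable $\nu-n$ has the distribution of $\nu$.

If $\theta=1-2^{-j}$, the model can be realized in the dyadic filtration of $[0,1)$. Let $\xi_n=0$ exactly when the $n$th block of $j$ binary digits consists of zeros, place $f_n$ at index $jn$, and put zero at all other indices. So a lower bound obtained by letting $\theta\to1$ is valid for the dyadic filtration.

\begin{theorem}\label{strongsharp} Let $1<p<\infty$ and $1\le q\le\infty$. For the dyadic filtration, the norm of the Stein projection on $L^p(\ell^q)$ is $C_{p,q}$.
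\end{theorem}
\begin{proof} Only the lower bound remains. Fix $d>0$ and for $0\le n\le N$ let
\[
f_n=\theta^{-\nu/p}\theta^{d(\nu-n)}\chi_{A_n}.
\]
Let $f_n=0$ for $n>N$. Summing a geometric series, we find
\[
E_nf_n=\kappa\theta^{-n/p}\chi_{A_n},\quad\mbox{where}\quad\kappa=\frac{1-\theta}{1-\theta^{d+1/p'}}.
\]
On $\{\nu=k\}$ we have $F\le\theta^{-k/p}\theta^{d\max(k-N,0)}(1-\theta^{dq})^{-1/q}$ and, if $k\le N$,
\[
G=\kappa\theta^{-k/p}\Big(\frac{1-\theta^{(k+1)q/p}}{1-\theta^{q/p}}\Big)^{1/q}.
\]
(When $q=\infty$, each factor with exponent $\pm1/q$ is to be read as $1$.) It follows that, as $N\to\infty$,
\[
EF^p\le\frac{(1-\theta)(N+O(1))}{(1-\theta^{dq})^{p/q}}\quad\mbox{and}\quad
EG^p\ge\frac{\kappa^p(1-\theta)(N+o(N))}{(1-\theta^{q/p})^{p/q}}.
\]
Thus the norm is at least
\[
\frac{1-\theta}{1-\theta^{d+1/p'}}\Big(\frac{1-\theta^{dq}}{1-\theta^{q/p}}\Big)^{1/q},
\]
which tends to $(dp)^{1/q}/(d+1/p')$ as $\theta\to1$. If $1<q<\infty$, choose $d=1/(p'(q-1))$. Then $d+1/p'=dq=q'/p'$ and the limit is $C_{p,q}$. If $q=1$ let $d\to\infty$ to get $p$, and if $q=\infty$ let $d\to0$ to get $p'$.
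\end{proof}

In continuous time the Stein projection becomes the adapted projection of stochastic analysis.

\begin{corollary} Let $1<p,q<\infty$ and let $(\mathcal F_t)_{t\ge0}$ be a filtration. The map $(f_t)\mapsto(E(f_t\mid\mathcal F_t))$ has norm at most $C_{p,q}$ on $L^p(\Omega;L^q(0,\infty))$. For the Brownian filtration its norm is $C_{p,q}$.
\end{corollary}
\begin{proof} By density, we may suppose that $f$ is bounded and is a compactly supported step function of $t$ with deterministic steps. Let $g_t=E(f_t\mid\mathcal F_t)$. On each step $\|g_t\|_2$ is monotone, so by orthogonality $t\mapsto g_t$ is continuous into $L^2$ off a countable set. Take a partition $(t_n)$ that refines the steps and apply Theorem \ref{strong} to $(t_{n+1}-t_n)^{1/q}f_{t_n}$ and $(\mathcal F_{t_n})$. As the mesh tends to zero, $\sum_ng_{t_n}\chi_{[t_n,t_{n+1})}$ converges to $g$ boundedly and in measure. This gives the upper bound.

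For the lower bound, let $\xi_n$ be a function of the Brownian increment over $[2n-1,2n]$, and let $f_t$ be the $n$th function from the proof of Theorem \ref{strongsharp} when $2n\le t<2n+1$, and zero for all other $t$. The $L^q(0,\infty)$ norms of $f$ and $g$ are then the variables $F$ and $G$ of that proof.
\end{proof}

Stein applied his inequality to semigroups by means of Rota's theorem; see \cite{Ro} or \cite{St}*{Chapter IV}. Call an operator $Q$ on $L^2$ of a standard probability space symmetric Markov if it is self-adjoint, preserves positivity, and satisfies $Q1=1$. Rota's theorem states that the given space can be identified with a sub-$\sigma$-field $\mathcal H$ of a larger probability space, carrying $\sigma$-fields $\mathcal G_1\supseteq\mathcal G_2\supseteq\cdots$, so that $Q^{2k}f=E(E(f\mid\mathcal G_k)\mid\mathcal H)$ for every integrable, $\mathcal H$-measurable $f$.

\begin{corollary} Let $1<p<\infty$ and $1\le q\le\infty$, and let $(T_t)$ be a strongly continuous semigroup of symmetric Markov operators. For all $t_n>0$,
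\[
\|(T_{t_n}f_n)\|_{L^p(\ell^q)}\le C_{p,q}\|(f_n)\|_{L^p(\ell^q)}.
\]
For the heat semigroup on the circle, no smaller constant is possible.
\end{corollary}
\begin{proof} By monotone convergence and continuity we may suppose that there are finitely many $t_n$ and that they are rational. Order them so that $t_n=2k_n\tau$, with $\tau>0$ and positive integers $k_0\ge k_1\ge\cdots$. Apply Rota's theorem to $Q=T_\tau$ and Theorem \ref{strong} to the filtration $(\mathcal G_{k_n})$. Since $E(\cdot\mid\mathcal H)$ is a contraction on $L^p(\ell^q)$, the inequality follows.

For sharpness we use a lacunary substitution, as in \cite{Bo}. Realize the model on $\mathbb T^{\mathbb N}$, with $\xi_n$ a function of the $n$th coordinate, and let $E_n$ be conditioning on the first $n$ coordinates. By density, there are trigonometric polynomials $f_0,\dots,f_N$ for which $\|G\|_p/\|F\|_p$ is as close to $C_{p,q}$ as we wish. For an integer $R$ and a continuous $h$ on $\mathbb T^{\mathbb N}$, write $h^{[R]}(s)=h(Rs,R^2s,\dots)$ and let $R\to\infty$. A character whose last non-zero frequency is in coordinate $j$ becomes $e^{iks}$, with $|k|$ of order $R^j$. Since $T_te^{iks}=e^{-tk^2}e^{iks}$, the choice $t_n=R^{-2n-1}$ makes $T_{t_n}f_n^{[R]}-(E_nf_n)^{[R]}$ tend to zero uniformly. Also, the mean of $h^{[R]}$ tends to the mean of $h$. This is clear for characters and extends to continuous $h$ by uniform approximation. Taking $h=F^p$ and $h=G^p$ finishes the proof.
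\end{proof}

We turn to the weak-type constants. Lemma \ref{telescope} supplies the weights again, but when $p=1$ the roles of $w$ and $\sigma$ are exchanged.

\begin{theorem}\label{weak} Let $1\le p<\infty$ and $1\le q\le\infty$. For every filtration, every sequence $(f_n)$ in $L^p$ and every $\lambda>0$,
\[
\lambda\,\mathbb P(G\ge\lambda)^{1/p}\le K_{p,q}\|F\|_p.
\]
\end{theorem}
\begin{proof} Since $\lambda$ is arbitrary, the statement is unchanged if $G\ge\lambda$ is replaced by $G>\lambda$, and in that form it is preserved by limits in probability. So we may assume (\ref{finite}), and we may pass to limits in $q$. By homogeneity, take $\lambda=1$. Let $A=\{G\ge1\}$ and suppose $\mathbb P(A)>0$.

Let $p=1$ and $1<q<\infty$. If $EF>1$ there is nothing to prove. Otherwise, apply Lemma \ref{telescope} with $a=q-1$, $x=F$ and $m_0=1$, and set $w=U(F,m)$. Since $m\ge\max(F,1)$ we have $0<w\le q$, and hence
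\[
q\chi_A\le G^qw+(q-w).
\]
By (i), Lemma \ref{weighted} applies with $\sigma=F$ and gives $E(G^qw)\le EF$. By (ii), $E(q-w)=(q-1)EF$. Therefore $\mathbb P(A)\le EF$. Limits give the same result for $q=1$ and $q=\infty$.

If $1<p\le q$, apply the case just proved to $(f_n^p)$, with $q/p$ in place of $q$, and use $(E_nf_n)^p\le E_n(f_n^p)$.

Finally, let $1<q<p$, $a=1/(q-1)$ and $r=p/(p-q)$. Apply Lemma \ref{telescope} with $x=\chi_A$ and $m_0=\mathbb P(A)$, and set $\sigma=U(\chi_A,m)$ and $v=\sigma^{1-q}$. On $A$ we have $m=1$, $v=1$ and $V(\chi_A,m)=-1$. Off $A$ we have $v=(q')^{1-q}m$ and $V(\chi_A,m)=(r-1)m^r$. By (iii), $EV(\chi_A,m)\le0$, that is, $(r-1)E(m^r\chi_{\Omega\setminus A})\le\mathbb P(A)$. So
\[
Ev^r\le D\,\mathbb P(A),\quad\mbox{where}\quad D=1+\frac{(q')^{(1-q)r}}{r-1}.
\]
Now (i), Lemma \ref{weighted} and H\"older's inequality give
\[
\mathbb P(A)\le E(G^q\chi_A)\le E(F^qv)\le\|F\|_p^q\,D^{1/r}\,\mathbb P(A)^{1/r}.
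\]
Since $1-1/r=q/p$ and $D^{1/q-1/p}=K_{p,q}$, this is the required inequality. Letting $q\to1$ covers the case $1=q<p$.
\end{proof}

\begin{theorem}\label{weaksharp} For $1\le p<\infty$ and $1\le q\le\infty$, the constant $K_{p,q}$ in Theorem \ref{weak} cannot be reduced, even for the dyadic filtration.
\end{theorem}
\begin{proof} If $p\le q$, take $f_0=1$ and all other $f_n$ equal to zero. Suppose $1<q<p$ and keep $a$, $r$ and $D$ from the last part of the previous proof. In the model, fix $N$, let $\gamma=(1-\theta^{1+a})/(1-\theta)\ge1$, and define the decreasing sequence
\[
s_k=\gamma\theta^{a(k-N)}\quad\mbox{for }0\le k<N,\qquad s_N=1.
\]
Set $\sigma=s_{\min(\nu,N)}$ and $v=\sigma^{1-q}$. For $n<N$ we have $(1-\theta)s_n+\theta\cdot\theta^{a(n+1-N)}=\theta^{a(n-N)}$, so backward induction shows that $E_n\sigma=\theta^{a(n-N)}$ on $A_n$, for $0\le n\le N$.

Choose $c_n\ge0$ so that $c_0^q+\dots+c_k^q=s_k^{-1-(q-1)r}$ for $0\le k\le N$. Let $f_n=c_n\sigma\chi_{A_n}$ for $n\le N$ and $f_n=0$ for $n>N$. Then $F^q=v^{r-1}$ and $F^p=v^r$. On $A_N$, the function $G$ takes a constant value $\lambda$. Since $aq=1+a$,
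\[
\lambda^q\,\mathbb P(A_N)=\sum_{n=0}^Nc_n^q\theta^{aq(n-N)}\theta^N=\sum_{n=0}^Nc_n^qE(\sigma\chi_{A_n})=E(F^qv)=Ev^r.
\]
Consequently,
\[
\frac{\lambda\,\mathbb P(A_N)^{1/p}}{\|F\|_p}=\Big(\frac{Ev^r}{\mathbb P(A_N)}\Big)^{1/q-1/p}
=\Big(1+\gamma^{(1-q)r}(1-\theta)\sum_{j=1}^N\theta^{(r-1)j}\Big)^{1/q-1/p}.
\]
Let $N\to\infty$ and then $\theta\to1$. Since $\gamma\to1+a=q'$, the right-hand side tends to $D^{1/q-1/p}=K_{p,q}$.

For $1=q<p$, first let $q\to1$ in this example, with $N$ and $\theta$ fixed. The $\ell^q$ and $\ell^1$ norms of a sequence with $N+1$ terms differ by a factor of at most $(N+1)^{1-1/q}\to1$. Also $r\to p'$, and $\gamma^{(1-q)r}\to1$ because $1\le\gamma\le1/(1-\theta)$. So the best constant is at least $(1+(1-\theta)\sum_{j=1}^N\theta^{(p'-1)j})^{1/p'}$. As $N\to\infty$ and then $\theta\to1$, this tends to $p^{1/p'}=K_{p,1}$.
\end{proof}

The constant $C_{p,q}$ can be read off from Hardy's operator, $Pw(s)=\frac1s\int_0^sw$. Let $1<q<p$ and $r=p/(p-q)$, and take $w(s)=s^{-1/r}$, the critical power for Hardy's inequality on $L^r$. Then $Pw=r'w$, and the pair $(x,m)=(w,Pw)$ gives equality in Lemma \ref{pointwise}. Moreover,
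\[
(Pw)\big(P(w^{1-q'})\big)^{q-1}=\frac pq\Big(\frac{p'}{q'}\Big)^{q-1}=C_{p,q}^q.
\]
Thus $C_{p,q}^q$ is the $A_q$ characteristic of $w$ over the intervals $(0,s)$. The interpolation bound corresponds in the same way to the $A_1$ characteristic of $w$, which is $p/q$.

\end{document}
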